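# Constant mean field states of globally coupled logistic maps: existence at all couplings and a continuum of chaotic solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constant mean field states of globally coupled logistic maps are studied through a single map with a constant drive. The consistency condition linking the two systems, previously solved inside periodic windows, is proved to have a solution for every nonlinearity and every coupling strength. On an open set of parameters it has a continuum of solutions, each a stationary density of chaotic elements, and generically it also has infinitely many periodic cluster solutions. This set contains all sufficiently weak couplings for the fully chaotic local map and for almost every other chaotic one.

---

Populations of chaotic units that interact through a common field are a basic model of collective motion [Kaneko, 1990; Tanzi, 2022]. The simplest macroscopic behavior of such globally coupled maps (GCM) is a mean field that does not change in time. It can be sustained by: a) a fixed point shared by all the elements; b) $K$ equal clusters that take turns along an orbit of period $K$ [Shinbrot, 1994]; and c) in an infinite system, a stationary distribution of desynchronized elements [Just, 1995].

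Parravano & Cosenza [1998] reduced case b) to one scalar equation for a driven map. Its solutions have been followed across the parameter plane [Shibata & Kaneko, 1998; Shimada & Kikuchi, 2000], and the method has been extended to periodic mean fields [Cosenza & Parravano, 2001]. These procedures treat one periodic window at a time. They do not say whether a given system has a solution, or how many it has.

For case c), the rigorous results concern other local maps. The stationary density is unique at weak coupling for expanding and intermittent maps [Keller, 2000; Bahsoun & Korepanov, 2023]. Several states may appear at stronger coupling [Bardet *et al.*, 2009; Bahsoun & Liverani, 2024], and a self-consistent $\beta$-map has at least two densities at any coupling [Sélley, 2021]. Stationary states of logistic GCM were discussed by Just [1995] and Ershov & Potapov [1997], but we know of no proof that a stationary density exists throughout an open set of parameters. The obstacle is that the time average of the logistic map is discontinuous in its parameter and may fail to exist [Hofbauer & Keller, 1990; Thunberg, 2001]. In this article we prove that the consistency equation is nevertheless always solvable, and that at weak coupling it typically has a continuum of solutions.

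The system under study is

$$x_{t+1}^i=(1-\epsilon)f(x_t^i)+\epsilon\langle x_t\rangle,\qquad f(x)=1-ax^2, \tag{1}$$

where $\langle x_t\rangle$ is the mean of the $N$ elements, $0<a\le2$ and $0<\epsilon<1$. While the mean field equals $C$, each element follows the driven map

$$s_{t+1}=(1-\epsilon)f(s_t)+\epsilon C. \tag{2}$$

An invariant probability measure of Eq. (2) with mean $C$ is a stationary state of Eq. (1) in the limit $N\to\infty$. If it is carried by a cycle of period $K$, it is realized exactly by $K$ equal clusters whenever $K$ divides $N$. We call $C$ a solution of

$$\bar s(C)=C \tag{3}$$

if the time average $\bar s$ exists and equals $C$ for Lebesgue almost every initial condition in the invariant interval of Eq. (2). The solution is *periodic* if Eq. (2) has an attracting cycle. In that case $\bar s$ is the coupling function $\Theta$ of Parravano & Cosenza [1998]. The solution is *chaotic* if Eq. (2) has an absolutely continuous invariant probability measure (acip).

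The variable $y=-a(1-\epsilon)s$ turns Eq. (2) into $q_c(y)=y^2+c$, with $c=-a(1-\epsilon)(1-\epsilon+\epsilon C)$. For $c\in[-2,1/4]$ the invariant interval is $I_c=[-\beta,\beta]$, where $\beta$ is the larger fixed point. Equation (3) becomes $\bar y=\theta(c)$, where

$$\theta(c)=\frac{c+a(1-\epsilon)^2}{\epsilon}=-a(1-\epsilon)C. \tag{4}$$

For any invariant probability measure $\mu$ of $q_c$ we define

$$\Phi(c,\mu)=\int y\,d\mu-\theta(c). \tag{5}$$

For a cycle $P$ with uniform measure $\delta_P$ we write $\Phi(c,P)$.

We shall use four groups of known facts. Unless another source is given, they can be found in [de Melo & van Strien, 1993].

(i) A *window* of period $p$ is a closed parameter interval on which $q_c^p$, restricted to a symmetric restrictive interval $J_c$, runs through a full unimodal family. The range $[-2,1/4]$ is the window of period one. From right to left, a window consists of an interval where a $p$-cycle attracts, a window of period $2p$, and a chaotic zone $Z$. The maximal subwindows in $Z$ are pairwise disjoint, and each has a saddle-node at its right end. Let $T$ be $Z$ with these subwindows removed. The left end of a window belongs to its own set $T$. An infinite nested sequence of windows shrinks to a point [Graczyk & Świątek, 1997; Lyubich, 1997].

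(ii) For $c\in Z$, let $\alpha$ be the orientation reversing fixed point of $q_c^p$ in $J_c$, and let $A$ be its cycle. Let $Y_c^0$ be the interval with ends $q_c^p(0)$ and $q_c^{2p}(0)$, and let $Y_c$ be its orbit. Every cycle that meets the interior of $J_c$ lies in $Y_c$. Every interval containing a preimage of $A$ has an iterate that covers $Y_c^0$. These preimages are dense in $Y_c$ if $c\in T$. If $c$ is in a maximal subwindow, they accumulate from outside on the ends of the smaller restrictive interval.

We call $c\in Z$ a *landing parameter* if $0$ is a preimage of $A$. Landing parameters lie in $T$ and in the interior of $Z$, and they have an acip. By Yoccoz's theorem [Hubbard, 1993] they are dense in the set $\Gamma$ obtained from $\overline Z$ by removing the interiors of the subwindows.

(iii) Each $q_c$ has exactly one nonrepelling cycle, or $c$ lies in infinitely many windows, or $c$ belongs to the set $T$ of some window. Let $X_c$ be, respectively, that cycle, the closure of the critical orbit, or $Y_c$. Almost every orbit in $I_c$ converges to $X_c$. In the first two cases $X_c$ carries a single invariant probability measure. In the third case all cycles are repelling, and the measures $\delta_P$ are dense among the invariant ones on $Y_c$, even after finitely many are discarded [Sigmund, 1974; Blokh, 1983]. An acip, if there is one, describes almost every orbit and has a positive Lyapunov exponent [Keller, 1990; Blokh & Lyubich, 1991].

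(iv) *Mañé's theorem:* let all cycles of $q_{c_*}$ be repelling, and let $U$ be a neighborhood of $0$. There are constants $M$ and $\lambda<1$ such that, for $c$ near $c_*$, the points of $I_c$ that avoid $U$ for $j$ steps satisfy $|(q_c^j)'|\ge\lambda^{-j}/M$ and have total measure at most $M\lambda^j$. *Koebe's principle:* let $\gamma$ be a diffeomorphic inverse branch of an iterate, defined on a $\delta$-scaled neighborhood of an interval $B$. Then on $B$ the distortion of $\gamma$ is at most $(1+1/\delta)^2$, and $|\gamma''/\gamma'|\le2/(\delta|B|)$.

We say that the *crossing condition* holds at $c_0$ if $c_0\in T$ for some window and $Y_{c_0}$ contains two cycles with

$$\Phi(c_0,P_-)<0<\Phi(c_0,P_+). \tag{6}$$

Let $\mathcal U$ be the set of pairs $(a,\epsilon)$ for which this happens at some $c_0$. It is open, since $\Phi$ is continuous in $(a,\epsilon)$.

**Theorem 1.** *Equation (3) has a solution for every $0<a\le2$ and $0<\epsilon<1$.*

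**Theorem 2.** *(a) If the crossing condition holds at $c_0$, every neighborhood of $c_0$ contains a Cantor set of values of $c$ that give chaotic solutions of Eq. (3).*

*(b) Fix $a$. For a residual set of the couplings with $(a,\epsilon)\in\mathcal U$, Eq. (3) also has periodic solutions of arbitrarily large period.*

Both theorems rest on a way of moving a prescribed amount of mass onto a cycle by an arbitrarily small change of $c$. The device is a nearly restrictive interval, as in [Johnson, 1987; Hofbauer & Keller, 1990]. Thunberg [2001] approximated repelling cycles by attracting ones. Dobbs & Todd [2023] constructed acips that converge to a mixture of an acip and a point mass. We need a version with a prescribed weight, an arbitrary cycle and control in the total variation norm $\|\cdot\|$, so that it can be applied repeatedly.

**Lemma.** *Let $c_*$ be a landing parameter with acip $\mu_*$, let $P\ne A$ be a cycle in $Y_{c_*}$, and let $0<\omega<1$. There are landing parameters $c_k\to c_*$ of the same window, with $c_k\neq c_*$, whose acips satisfy*

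$$\|\mu_k-(1-\omega)\mu_*-\omega\nu_k\|\to0, \tag{7}$$

*where the $\nu_k$ are probability measures converging weakly to $\delta_P$. There are also parameters converging to $c_*$ with superstable cycles whose periods tend to infinity and whose measures converge weakly to $\delta_P$.*

*Proof.* We omit the subscript of $q_c$ and let $M$ denote various constants independent of $k$.

*1. Intervals around the critical point.* At $c_*$, property (ii) gives a backward orbit $\eta_0\in P,\eta_1,\dots$ converging to $A$, and a backward orbit $\zeta_0=0,\zeta_1,\dots$ converging to $P$. Let $H$ be the closure of the union of $P$, the orbit of the critical value, and the points $\eta_j,\zeta_j$ with $j\ge1$. Since $0$ lands on $A$, we have $0\notin H$.

Every interval in $Y_{c_*}$ contains a point where some $q^m-\alpha$ changes sign. The orbit of such a point misses $0$, because $q^m$ has a local extremum at any point that reaches $0$ before time $m$. So the points that land on $A$ without meeting $0$ are dense in $Y_{c_*}$. Among those that land within $m$ steps, let $u>0$ be the nearest to $0$. For large $m$ the number $u$ is arbitrarily small, and its forward orbit avoids $[-u,u]$.

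Use this construction twice to obtain symmetric open intervals $U\subset U''$ with ends $\pm u$ and $\pm u''$, where $u<u''$ and $\overline{U''}\cap H=\emptyset$. Choose $U'=(-u',u')$, with $u<u'<u''$, so that the forward orbit of $u$ also avoids $\overline{U'}$. The points $u$ and $u''$ are continued analytically in $c$.

The ends of $U''$ never return to it. Hence a point that first enters $U''$ at time $j$ lies in an interval that $q^j$ maps diffeomorphically onto $U''$, and the earlier images of this interval miss $U''$. These intervals persist on a fixed neighborhood of $c_*$, as does the hyperbolic set of points that never enter $U''$. Consider a point that avoids $U''$ forever, or until it hits $0$. Its continuation moves with velocity $-\sum_{i\ge1}1/(q^i)'$, summed up to the hitting time, and this is bounded by (iv). Two points that avoid $U$ and have the same signs for $j$ steps are within $M\lambda^j$ of each other.

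*2. A central return that shadows $P$.* Let $v(c)$ be the continuation of the preperiodic point $v(c_*)=c_*$. Landing parameters are countable, so there is $c'$ arbitrarily near $c_*$ with $v(c')\ne c'$.

The multiplier of $A$ is negative, so the $\eta_j$ approach $A$ from both sides. Pulling them back to $v$ gives points $\xi$, on either side of $v$ and arbitrarily close to it, that land on $P$ without entering $\overline{U''}$. Choose one for which $\xi(c)-c$ has opposite signs at $c_*$ and $c'$. If $q^i(\xi)\in P$, there are points $w$ arbitrarily near $\xi$ with $q^i(w)=\zeta_l$ and $l$ large. Such a point first enters $U''$, at $0$, at time $K-1=i+l$.

Let $W(c)$ be the interval around $w(c)$ that $\psi=q^{K-1}$ maps onto $U$. It lies within $O(\lambda^l)$ of $\xi(c)$. For large $l$ there is therefore an interval $\Delta$, strictly between $c_*$ and $c'$, along which the critical value $c$ crosses $W(c)$ from one end to the other. Since $\xi(c)-c$ is analytic and not identically zero, $|\Delta|$ decreases exponentially with $l$.

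Let $c'\to c_*$, taking $l$ large enough each time. We obtain intervals $\Delta_k\to c_*$ with $K\to\infty$ and $K|\Delta_k|\to0$. Uniformly for $c\in\Delta_k$, the distribution of the first $K$ points of any orbit starting in $W(c)$ tends to $\delta_P$. The parameters where $c=w(c)$ are the superstable ones in the statement.

Put $D=|\psi'(w)|$. By (iv), $K=O(\log D)$. By the velocity bound, $|d\log D/dc|\le MK$, so $D$ is constant on $\Delta_k$ up to a factor tending to one.

Let $V=q^{-1}(W)=(-r,r)$. The first return map to $U$ equals $g=q^K$ on $V$. After a reflection if necessary, $g$ has a minimum at $0$ and $g(r)=u$. Since $\psi$ extends to a diffeomorphism onto $U''$, Koebe's principle gives

$$g(y)=g(0)+Dy^2\exp O\big(|g(0)|+|g(y)|\big),\qquad y\in V. \tag{8}$$

*3. Choice of the parameter.* Fix $\kappa>0$, to be specified later, and put $n=\lfloor\kappa D/K\rfloor$, with $D$ evaluated at any point of $\Delta_k$. On a subinterval of $\Delta_k$ the value $g(0)$ runs from $0$ to $u$ while staying nonnegative, and $r=0$ at the latter end. Extend $g$ by $u+y-r$ for $y>r$. Then $g^{n-1}(0)-r$ changes sign on this subinterval. So there is $c_k$ with

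$$0<g(0)<\dots<g^{n-1}(0)=r. \tag{9}$$

The critical orbit reaches $\pm u$ and then $A$, so $c_k$ is a landing parameter. By Eq. (8), $r$ is comparable to $D^{-1/2}$.

Let $\tau(y)$ be the number of steps of $g$ needed to leave $V$, with $\tau=0$ outside $V$. It is nonincreasing in $|y|$, and $\tau(0)=n-1$. In the variable $z=Dy$ the map becomes

$$G(z)=b+z^2\exp O\big((b+G(z))/D\big),\qquad b=Dg(0).$$

In particular $G(z)\ge b+z^2/M$. A point with $|z|\ge2M$ therefore leaves $V$ within $O(\log D)$ steps, whereas $n/\log D\to\infty$.

It follows that $b\to1/4$. A limit above $1/4$ would let the critical orbit leave in $O(\log D)$ steps, and a limit below $1/4$ would trap it at a fixed point. Thus $G\to z^2+1/4$ locally uniformly.

Fix $\delta>0$. The critical orbit of the limit map increases to $1/2$, so $\tau=n-O(1)$ for $|z|\le1/2-\delta$. Also $\tau=O(\log D)$ for $|z|\ge1/2+\delta$, and $\tau<n$ in between. The set $|z|\le1/2$ has length $1/D$, and $K|V|\log D\to0$. Hence

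$$K\int_V\tau\,dy\to\kappa. \tag{10}$$

*4. An induced map.* Let $R$ be the first return time to $U$, which is finite almost everywhere. Take $y\in U\setminus\overline V$, and for $0\le j<R$ let $B_j$ be the component of $q^{-(R-j)}(U')$ containing $q^j(y)$. No $B_j$ contains $\pm u$. So $B_0\subset U$, and the other $B_j$ miss $U$.

Moreover $B_0$ does not contain $\pm r$. The forward orbit of $r$ visits $U'$ only at time $K$, so otherwise $R=K$. Then $B_1$ would be the extension of $W$, on which $\psi$ is injective, and $y$ would lie in $V$. Hence $q^R$ maps $B_0\subset U\setminus\overline V$ diffeomorphically onto $U'$. By Eq. (9), the pullbacks of $B_0$ by $g$ contain no critical point either.

Define $F=q^{\hat R}$ on $U$, with

$$\hat R=K\tau+R\circ g^{\tau}.$$

Every branch of $F$ is onto $U$, and its inverse extends to a diffeomorphism from $U'$ into $U$. By Koebe's principle and the folklore theorem for such maps, $F$ has a unique invariant probability density $h_k$, and the functions $\log h_k$ are uniformly Lipschitz.

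The same argument, with $V$ empty, gives the density $h_*$ of the first return map at $c_*$. Each branch of that map persists for large $k$. Any uniform limit of the $h_k$ therefore dominates its own image under the transfer operator at $c_*$. The two have equal integrals, so the limit is invariant. Thus $h_k\to h_*$ uniformly.

*5. The invariant measure.* Up to normalization, $\mu_k$ is

$$\hat\mu_k=\sum_{j\ge0}q^j_*\big(h_k\,dy|_{\hat R>j}\big).$$

Define $\hat\mu_*$ in the same way. We split $\hat\mu_k$ into three parts.

The first part comes from $y\notin V$. For any set $E$ we have $|q^{-1}(E)|\le2|E|^{1/2}$, so (iv) gives $|\{R>j\}|\le M\lambda^{j/2}$. The times $R$ are thus uniformly integrable. Each branch converges in $C^1$, and so this part tends to $\hat\mu_*$ in total variation.

The second part comes from $y\in V$ and $j<K\tau(y)$. By Eq. (10) its mass tends to $\kappa h_*(0)$. It is an average of orbit segments of length $K$ starting in $V$, so its normalization $\nu_k$ tends weakly to $\delta_P$.

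The third part has mass $\int_V(R\circ g^\tau)h_k\,dy$, and we show that this tends to zero. By Eq. (8), $g(r/2)>r$ for large $k$, so $g^{n-2}(0)<r/2$. For $1\le m\le n-2$ the positive branch of $g^{-m}$ is therefore defined on $(r/2,u')$. Its distortion on $(r,u)$ is at most $M/r^2=O(D)$. The images of $(r,u)$ under these branches are disjoint. Hence the preimages of a set $E\subset(r,u)$ under all of them have total measure $O(D|E|)$.

For $m=n-1$ there is one more pullback, through the fold, which costs a square root. Altogether

$$|\{y\in V:g^\tau(y)\in E\}|\le MD|E|^{1/2}.$$

Taking $E=\{R>j\}\cap(r,u)$ gives

$$\int_VR\circ g^\tau\,dy\le\sum_{j\ge0}\min\big(|V|,MD\lambda^{j/4}\big)=O(D^{-1/2}\log D)\to0.$$

We have shown that $\|\hat\mu_k-\hat\mu_*-\kappa h_*(0)\nu_k\|\to0$. Choosing $\kappa h_*(0)=\|\hat\mu_*\|\,\omega/(1-\omega)$ and normalizing yields Eq. (7). ∎

*Proof of Theorem 2.* (a) By (iii) we may take $P_\pm$ different from $A$ and from the cycle on the boundary of $J_{c_0}$. On a small open neighborhood $\mathcal N$ of $c_0$ they persist and satisfy $\pm\Phi(c,P_\pm)\ge\rho>0$. They lie in $Y_c$ for $c\in\mathcal N\cap Z$.

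For a landing parameter $c\in\mathcal N$ with acip $\mu_c$, put $e(c)=\Phi(c,\mu_c)$. Apply the Lemma to the cycle $P_\pm$ whose sign is opposite to that of $e(c)$, with $\omega$ determined by

$$(1-\omega)e(c)+\omega\Phi(c,P_\pm)=0.$$

Then $\omega\le|e(c)|/\rho$. If $e(c)=0$, take $\omega$ as small as needed. For each $\delta>0$ we obtain infinitely many landing parameters $c'$ with

$$|c'-c|<\delta,\qquad|e(c')|<\delta,\qquad\|\mu_{c'}-\mu_c\|<2|e(c)|/\rho+\delta. \tag{11}$$

Start with one landing parameter in $\mathcal N$. At stage $m$, replace each current parameter by two distinct ones satisfying Eq. (11) with $\delta=\delta_m\le2^{-m}$. Let $\delta_m$ decrease so fast that different branches of this tree stay in disjoint closed subintervals of $\mathcal N$. The limits of the branches form a Cantor set.

Along each branch the measures are a Cauchy sequence in total variation, by Eq. (11). Their limit $\mu$ is therefore absolutely continuous. By continuity it is invariant at the limit parameter $c$ and satisfies $\Phi(c,\mu)=0$. By (iii) it describes almost every orbit, so $c$ gives a chaotic solution.

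(b) Let $(a,\epsilon)\in\mathcal U$. We may take $c_0$ to be a landing parameter. A convex combination of $\delta_{P_-}$ and $\delta_{P_+}$ has $\Phi=0$. Averaging Eq. (2) over it gives $C=1-a\langle s^2\rangle\le1$.

By (iii) and the Lemma there are superstable parameters $c_k\to c_0$, with periods tending to infinity, whose cycles have means $m_k(c_k)\to\theta(c_0)$. Near $c_k$ the function $m_k(c)$ is analytic, and Eq. (3) for a coupling $\epsilon'$ reads

$$a(1-\epsilon')^2+c-\epsilon'm_k(c)=0. \tag{12}$$

At $\epsilon'=\epsilon$ and $c=c_k$, the left side tends to zero and its $\epsilon'$-derivative tends to $-a(1-\epsilon)(2-C)<0$. So Eq. (12) has an analytic root $\epsilon_k(c)$, with $\epsilon_k(c_k)\to\epsilon$.

This root is not constant. Otherwise $m_k$ would be affine with nonzero slope, whereas its analytic continuation is the mean of a complex cycle and is $O(|c|^{1/2})$ at infinity. The values of $\epsilon_k$ therefore fill intervals arbitrarily close to $\epsilon$ on which the cycle attracts. Thus the couplings that admit a periodic solution of period above any given bound contain an open dense subset of $\{\epsilon:(a,\epsilon)\in\mathcal U\}$. Baire's theorem completes the proof. ∎

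*Proof of Theorem 1.* Suppose that there is no solution. For each $c$, consider the values of $\Phi(c,\mu)$ over the invariant measures on $X_c$. They are not all zero, since otherwise every orbit converging to $X_c$ would have average $\theta(c)$. They do not take both signs, by (iii) and Theorem 2(a). So each $c$ has a well defined sign.

The sign is positive at $c=-2$, because $\theta(-2)\le-4+2\epsilon<-2$. It is negative at $c=0$, because $X_0=\{0\}$ and $\theta(0)>0$. We obtain a contradiction by showing that it is constant.

Suppose first that the sign is nonconstant on each of an infinite nested sequence of windows, shrinking to $c_\infty$. Choose $c_k$ in the $k$th window and an invariant measure $\mu_k$ on $X_{c_k}$. Any weak limit of the $\mu_k$ is invariant and is carried by the orbit of every restrictive interval at $c_\infty$. It is therefore the unique measure on $X_{c_\infty}$, for which $\Phi\neq0$. So all the $c_k$ have the sign of $c_\infty$ for large $k$, however they are chosen. This is a contradiction.

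Hence there is a window on which the sign is not constant, although it is constant on each proper subwindow. The $p$-cycle varies continuously on the closed interval where it is nonrepelling. So the sign is constant on the union of that interval and the adjacent window of period $2p$. It remains to treat $\overline Z$.

We claim that each $c\in\Gamma$ has a repelling cycle $P$ that meets the interior of $J_c$ and for which $\Phi(c,P)$ is nonzero with the sign of $c$. If $c\in T$, or if $c$ is the left end of a subwindow (including the one of period $2p$), this follows from (iii).

Otherwise $c$ is a saddle-node parameter, with a neutral cycle $Q$ of period $p'$. Let $y_0\in Q$ be an end of the smaller restrictive interval. Let $B\subset Y_c^0$ be a short interval adjacent to $y_0$ on the outer, repelling side. By (ii), some closed interval $B'\subset B\setminus\{y_0\}$ has an iterate $q^j(B')\supset B$. Pull $B'$ back $m$ times by the branch of $q^{-p'}$ that fixes $y_0$. The resulting interval covers itself under $q^{mp'+j}$, so it contains a periodic point. Its cycle differs from $Q$ and is therefore repelling, and its measure tends to $\delta_Q$ as $m\to\infty$. This proves the claim.

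The cycle $P$ persists near $c$ and lies in $X_{c'}=Y_{c'}$ for every nearby $c'\in T$. All such $c'$ therefore have the sign of $c$. Since $T$ is dense in $\Gamma$, the sign is locally constant on $\Gamma$. It is also constant on each closed subwindow, and so it is constant on $\overline Z$. It is then constant on the whole window, which is the required contradiction. ∎

The crossing condition involves only two cycles, and at weak coupling it is typical. We call the local map chaotic if $-a$ belongs to the set $T$ of some window.

**Theorem 3.** *For $a=2$, and for almost every $a$ at which the local map is chaotic, there is $\epsilon_0(a)>0$ such that $(a,\epsilon)\in\mathcal U$ for all $0<\epsilon<\epsilon_0(a)$. For $a=2$, the set of chaotic solutions $C$ converges in the Hausdorff metric to the whole interval $[-1,1/2]$ as $\epsilon\to0$.*

*Proof.* In any chaotic zone, $Y_c$ contains $A$ and a cycle of period $2p$. Both stay real and repelling as $c$ decreases [Milnor & Thurston, 1988], so the signs of their points do not change. The two cycles have the same signs outside $J_c$. Inside $J_c$, the cycle $A$ has one point and the other cycle has two points of opposite signs. As $c\to-\infty$, periodic points are $\pm|c|^{1/2}+O(1)$, so the two means differ by $|c|^{1/2}/p+O(1)$. Being analytic, they coincide for at most countably many $c$.

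Hence, for almost every chaotic $a$, the point $-a$ is a Lebesgue density point of its set $T$, and $Y_{-a}$ contains two cycles with means $\theta_-<\theta_+$. Take any $\theta_-<\theta_1<\theta_2<\theta_+$. By Eq. (4), the condition $\theta_1<\theta(c)<\theta_2$ defines an interval of length $\epsilon(\theta_2-\theta_1)$ within $O(\epsilon)$ of $-a$. For all small $\epsilon$ this interval meets $T$, and the continued cycles satisfy Eq. (6) there.

For $a=2$, the point $-2$ is a one-sided density point of the set $T$ of period one [Jakobson, 1981; Yoccoz, 2019]. The interval just defined lies to its right, because $c+2=\epsilon(4+\theta)-2\epsilon^2$. The fixed points of $q_{-2}$ are $-1$ and $2$. By (iii), we may therefore take any $-1<\theta_1<\theta_2<2$. Theorem 2(a) gives chaotic solutions with $\theta\in(\theta_1,\theta_2)$ for all small $\epsilon$.

Conversely, every solution satisfies $\theta=\overline{y^2}+c\ge\theta^2+c$, and so $-1\le\theta\le2$. The statement follows from $C=-\theta/[2(1-\epsilon)]$. ∎

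As an application, take $a=2$ and $\epsilon=0.065$, where Parravano & Cosenza [1998] found three clusters with $C\approx0.07$. Nine iterations give $q_c^9(0)\approx-1.09$ at $c=-1.80$ and $q_c^9(0)\approx-0.19$ at $c=-1.79$. Between these values the fixed point $\alpha=(1-\sqrt{1-4c})/2$ stays in $(-0.94,-0.92)$. So there is a landing parameter $c_0\in(-1.80,-1.79)$.

Equation (4) gives $-0.80<\theta(c_0)<-0.63$. This lies between $\alpha$ and the mean $-1/2$ of the cycle of period two, so the crossing condition holds. At this same coupling, the infinite system therefore has a continuum of chaotic stationary states with $0.34<C<0.43$.

The same two cycles describe the periodic solutions for $a=2$ in the plane $(\epsilon,C)$, of which several arcs appear in Fig. 3 of that work. Take any $c>-2$ in the set $T$ of period one, and any $\theta$ with $\alpha<\theta<-1/2$. This pair arises from some $(\epsilon,C)$ through Eq. (4), and it satisfies Eq. (6). By the proof of Theorem 2(b), that point is a limit of periodic solutions. Since $T$ has positive measure, the closure of the full set of arcs has positive area.

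These results concern existence. We make no claim about stability against perturbations of the mean field, and the chaotic states are exact only in the limit $N\to\infty$.

In summary, the driven map method has been extended from individual periodic windows to the whole logistic family. Although the time average of the driven map is discontinuous, the consistency equation has a solution at all parameter values. When two cycles on a chaotic attractor lie on opposite sides of the consistency condition, there is a continuum of stationary densities and, generically, an infinite family of cluster states. At $a=2$ the mean fields of these densities fill $[-1,1/2]$ as the coupling vanishes, while the invariant density of the uncoupled map has mean zero. Averaging Eq. (2) shows that $\bar s=C$ is equivalent to $\overline{f(s)}=C$, so all the results also hold for the coupling $\langle f(x_t)\rangle$ of Kaneko [1990].
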